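\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amscd}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}

\newenvironment{Proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\def \A {\mathcal{A}}
\def \D {\mathcal{D}}
\def \Mc {\mathcal{M}}
\def \Nc {\mathcal{N}}
\def \Hom {\mathrm{Hom}}
\def \id {\mathrm{id}}
\def \V {\bigvee}

\begin{document}

\title{On Iterated Mapping Cylinders and the Homotopy Type of the Skeletal
Filtration of a CW-Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of J. Faria Martins: homotopy equivalent
CW-complexes with a single $0$-cell become filtered homotopy equivalent, for
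their skeletal filtrations, after taking wedge products with a prescribed number
of disks of each dimension. A mapping cylinder has the filtered homotopy type of
its base wedged with disks. Iterating the mapping cylinder construction, we
obtain an increasing sequence of complexes, each a cylinder over the one two
steps below. Reading their union along the even terms and along the odd terms
gives the two sides of the theorem. We recover the exact numbers of disks, the
truncated versions and the extension property, with no finiteness assumptions.
\end{abstract}

2000 Mathematics Subject Classification: 55P10, 55Q05, 57Q10.

\tableofcontents

\section*{Introduction}

The skeletal filtration of a CW-complex $M$, and with it the fundamental crossed
complex $\Pi(M)$, changes when the cell decomposition is changed.
J.H.C. Whitehead showed in \cite{W1} that the homotopy type of $\Pi(M)$ is
nevertheless a homotopy invariant of $M$. In \cite{W2} he also showed that finite
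$n$-dimensional complexes, related by a map inducing isomorphisms of homotopy
groups below dimension $n$, become simple homotopy equivalent once $n$-spheres
are wedged on to both.

J. Faria Martins \cite{FM2} found a statement of this kind for the whole
filtration. Let $M$ and $N$ be homotopy equivalent CW-complexes with a single
$0$-cell, having $m_k$ and $n_k$ cells, respectively, in dimension $k\ge 1$. For
every $k\ge1$, wedge $n_k+m_{k-1}+n_{k-2}+\cdots$ disks $D^{k+1}$ on to $M$, and
$m_k+n_{k-1}+m_{k-2}+\cdots$ such disks on to $N$. Then the two skeletal
filtrations become homotopy equivalent. The full statement, which includes
truncated filtrations and an extension property, is Theorem \ref{Main} below. The
two-dimensional case had appeared in \cite{FM1}.

The proof in \cite{FM2}, the only one known to us, corrects one skeleton at a
time. It starts with a computation in free groups. Each later step uses a
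filtered deformation retraction of a mapping cylinder, explicit null homotopies
of the attaching maps of certain cells, a further explicit homotopy showing that
the resulting spheres bound disks, and a lemma of R. Brown on extending homotopy
inverses.

In this article we replace these steps by the repeated use of one observation:
the mapping cylinder of \emph{any} cellular map is, as a filtered space, its base
wedged with disks. Let $Z_1$ be the reduced mapping cylinder of a homotopy
equivalence $Z_0=M\to N$. It retracts onto $Z_0$. Let $Z_2$ be the mapping
cylinder of a retraction, relative to $Z_0$. This in turn retracts onto $Z_1$,
and so on. We obtain
\[
M=Z_0\subset Z_1\subset Z_2\subset Z_3\subset\cdots,
\]
where $Z_{j+1}$ is a cylinder with base $Z_{j-1}$. Going up through the even
terms, the union is $M$ wedged with disks. Going up through the odd terms, it is
$N$ wedged with disks. Each step raises the dimension of the new cells by one,
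and this accounts for the numbers above.

The ingredients are classical. The relative cylinder of a retraction is used to
construct inverses in the geometric Whitehead group, see \cite[\S6]{C}, and
grouping an infinite process in two ways is the idea of the Eilenberg swindle.
With \cite{FM2} we share the first cylinder $Z_1$, and the principle that a
levelwise equivalence is a filtered equivalence, which we prove in Lemma
\ref{Lift}. The same numbers occur in the generalised Schanuel Lemma; see
W.H. Mannan's paper \cite{Ma} for a chain complex analogue of the theorem, proved
degree by degree using matrices. The proof of Theorem \ref{Main} given here uses
only the three textbook theorems recalled in \ref{Classical}. At the end we
recall the consequences for crossed complexes.

\section{Preliminaries}

Every CW-complex in this article has exactly one $0$-cell $*$, which is its base
point and belongs to each subcomplex. Numbers of cells are arbitrary cardinals.
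We write $X^n$ for the $n$-skeleton of $X$, and $f^n\colon X^n\to Y^n$ for the
restriction of a cellular map $f$. The disk $D^{n+1}$, where $n\ge1$, has one
cell in each of the dimensions $0$, $n$ and $n+1$. Put $I=[0,1]$.

A filtered homotopy is a homotopy through filtration preserving maps; filtered
homotopy equivalences are defined accordingly. Unless we say otherwise,
CW-complexes carry their skeletal filtrations, so that filtered maps are the same
as cellular maps.

\subsection{Some Classical Results}\label{Classical}

We use the Cellular Approximation Theorem \cite[Theorem 4.8]{H}: a map of
CW-complexes which is cellular on a subcomplex is homotopic, relative to that
subcomplex, to a cellular map. We also use the following two theorems. See
\cite[7.5.7]{B} and \cite[Chapter 10, \S3]{M}, respectively.

\begin{Theorem}\label{Glue} {\bf (Gluing Theorem)}
Consider a commutative diagram
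\[
\begin{CD}
B @<<< A @>i>> X\\
@VVV @VVV @VVV\\
B' @<<< A' @>i'>> X'
\end{CD}
\]
in which $i$ and $i'$ are closed cofibrations. If the vertical maps are homotopy
equivalences, then so is the induced map $B\cup_A X\to B'\cup_{A'}X'$.
\end{Theorem}

\begin{Theorem}\label{Help} {\bf (Homotopy Extension and Lifting)}
Let $(X,A)$ be a CW-pair, $\phi\colon X\to Z$ a map and $\psi\colon Y\to Z$ a
homotopy equivalence. Any map $F\colon A\to Y$, together with a homotopy from
$\phi|_A$ to $\psi F$, extends to a map $F\colon X\to Y$, together with a
homotopy from $\phi$ to $\psi F$.
\end{Theorem}

In particular, if the inclusion of a subcomplex $A\subset X$ is a homotopy
equivalence, then there is a cellular retraction $X\to A$: take $\phi=\id_X$,
take $\psi$ to be the inclusion and $F=\id_A$, and then use cellular
approximation.

\subsection{Skeletal Equivalences}

\begin{Definition}
A cellular map $f$ is a skeletal equivalence if every $f^n$ is a homotopy
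equivalence.
\end{Definition}

Skeletal equivalences are closed under composition. By the Gluing Theorem, if $f$
is a skeletal equivalence then so is $f\vee\id_W$, for any CW-complex $W$. The
next lemma is the usual proof of Whitehead's Theorem, carried out inside each
skeleton.

\begin{Lemma}\label{Lift}
Let $\psi\colon Y\to Z$ be a skeletal equivalence.
\begin{enumerate}
\item For any cellular $\phi\colon X\to Z$ there is a cellular $F\colon X\to Y$
such that $\psi F$ is filtered homotopic to $\phi$. We can prescribe $F$ on a
skeleton $X^r$ to be any cellular map satisfying $\psi F=\phi$ there.
\item The map $\psi$ is a filtered homotopy equivalence.
\end{enumerate}
\end{Lemma}
\begin{Proof}
Start with the constant homotopy on $X^r$, where $r=0$ if nothing is prescribed.
For $n=r+1,r+2,\dots$, apply Theorem \ref{Help} to $(X^n,X^{n-1})$, $\phi^n$ and
$\psi^n$. This extends $F$ over $X^n$ with values in $Y^n$, and the homotopy with
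values in $Z^n$, which proves the first part.

Write $\sim$ for filtered homotopy. Taking $\phi=\id_Z$ gives $g$ with
$\psi g\sim\id$. Then $g$ is a skeletal equivalence too, so there is $h$ with
$gh\sim\id$. Hence $\psi\sim\psi gh\sim h$, and so $g\psi\sim\id$.
\end{Proof}

\subsection{Relative Mapping Cylinders}

Let $f\colon X\to Y$ be cellular and let $A\subset X$ be a subcomplex. The
relative mapping cylinder $C(f,A)$ is obtained by attaching $X\times I$ to $Y$
along $(X\times 1)\cup(A\times I)$, through the map $(x,t)\mapsto f(x)$. It is a
CW-complex which deformation retracts onto its base $Y$. Apart from the cells of
$Y$, it has two cells
\[
e\times 0\qquad\textrm{and}\qquad e\times(0,1)
\]
for each cell $e$ of $X$ not in $A$. If $Y'\subset Y$ is a subcomplex containing
$f(A)$, then $Y'$ and the cells $e\times0$ form a subcomplex, which is a copy of
$Y'\cup_A X$.

\section{Skeletal Filtrations of Homotopy Equivalent CW-Complexes}

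\subsection{The Case of a Mapping Cylinder}

For a CW-pair $(X,A)$, put $W(X,A)=\V_e D_e$, where $e$ runs over the cells of
$X$ not in $A$, and $D_e$ is a disk of dimension $\dim e+1$.

\begin{Lemma}\label{Cylinder}
For any cellular map $f\colon X\to Y$, the inclusion of $Y$ in $C=C(f,A)$ extends
to a skeletal equivalence
\[
\phi\colon Y\vee W(X,A)\to C.
\]
\end{Lemma}
\begin{Proof}
For $n\ge1$, let $B_n\subset C^n$ be the union of $Y^n$ and the image of
$X^{n-1}\times I$. It deformation retracts onto $Y^n$, and $C^n$ is obtained from
it by attaching the cells $e\times 0$ with $\dim e=n$.

Let $e$ be an $n$-cell of $X$ not in $A$. Identify $D_e$ with $D^n\times I$,
based at the centre of the face $D^n\times1$. Let $S_e$ be its boundary sphere,
and let $T_e\subset S_e$ be the disk $(D^n\times 1)\cup(\partial D^n\times I)$.
The characteristic map $\chi_e\colon D_e\to B_{n+1}$ of $e\times(0,1)$ satisfies:
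\begin{equation}\label{Face}
\chi_e(T_e)\subset B_n,\quad\textrm{and $\chi_e|_{D^n\times0}$ is a
characteristic map of $e\times 0$.}
\end{equation}
We can make $\chi_e$ based while keeping (\ref{Face}). Indeed, $Y^n$ is path
connected, so a homotopy of $\chi_e|_{D^n\times1}$ in $Y^n$, fixed on
$\partial D^n\times1$, drags the image of the centre to $*$. Extend this homotopy
over $D_e$, in $B_{n+1}$, keeping the other faces fixed.

Define $\phi$ to be the inclusion on $Y$ and $\chi_e$ on $D_e$; it is cellular.
Fix $n\ge1$ and put
\[
U=Y^n\vee\V_{\dim e<n}D_e,\qquad S=\V_{\dim e=n}S_e,\qquad T=\V_{\dim e=n}T_e.
\]
In the commutative diagram
\[
\begin{CD}
U @<<< {*} @>>> S\\
@V{\phi}VV @VVV @|\\
B_n @<{\phi}<< T @>>> S
\end{CD}
\]
the pushout of the top row is the $n$-skeleton of $Y\vee W(X,A)$. The pushout of
the bottom row is $C^n$, by (\ref{Face}), and the induced map is $\phi^n$. The
left vertical map is a homotopy equivalence, because it is the identity on $Y^n$,
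a deformation retract of both $U$ and $B_n$. Also $T$ is contractible. By the
Gluing Theorem, $\phi^n$ is a homotopy equivalence.
\end{Proof}

\subsection{The General Case}

Let $M$ and $N$ be CW-complexes. For $k\ge1$ let $m_k$ and $n_k$ be their numbers
of $k$-cells, and put $m_k=n_k=0$ for $k\le0$. Define:
\[
a_k=n_k+m_{k-1}+n_{k-2}+\cdots,\qquad b_k=m_k+n_{k-1}+m_{k-2}+\cdots.
\]
Thus $a_k=n_k+b_{k-1}$ and $b_k=m_k+a_{k-1}$, so these are the numbers called
$l^M_{\{M,N\}}(k)$ and $l^N_{\{M,N\}}(k)$ in \cite{FM2}. Consider the complexes
\[
\Mc=M\vee\V_{k\ge1}(D^{k+1})^{\vee a_k},\qquad
\Nc=N\vee\V_{k\ge1}(D^{k+1})^{\vee b_k},
\]
with their skeletal filtrations. For $L\ge1$, let $\Mc_L$ and $\Nc_L$ be the
subcomplexes obtained by keeping only the disks with $k<L$. These two are given
the \emph{$L$-truncated} filtration, which for a complex $X$ is
\[
*=X^0\subset X^1\subset\dots\subset X^{L-1}\subset X.
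\]

The following statement comprises Theorems 2.3 and 2.4 of \cite{FM2}.

\begin{Theorem}\label{Main} {\bf (J. Faria Martins)}
Suppose that $M$ and $N$ are homotopy equivalent.
\begin{enumerate}
\item There is a filtered homotopy equivalence $\Mc\to\Nc$.
\item For each $L\ge1$ there is a cellular filtered homotopy equivalence
$\Mc_L\to\Nc_L$.
\item Given any filtered homotopy equivalence $F_L\colon\Mc_L\to\Nc_L$, there is a
cellular filtered homotopy equivalence $F_{L+1}\colon\Mc_{L+1}\to\Nc_{L+1}$ which
agrees with $F_L$ on $\Mc_L^{L-1}$.
\end{enumerate}
\end{Theorem}

All three parts come from one relative statement. For $r\ge0$, let $\Mc(r)$,
$\Nc(r)$, $\Mc_L(r)$ and $\Nc_L(r)$ be defined as above, except that we now put
$m_k=n_k=0$ for all $k\le r$. Taking $r=0$ changes nothing.

\begin{Theorem}\label{Relative}
Let $f\colon M\to N$ be a cellular homotopy equivalence such that $f^k$ is a
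homotopy equivalence for each $k\le r$. Then there are cellular filtered homotopy
equivalences
\[
F\colon\Mc(r)\to\Nc(r)\qquad\textrm{and}\qquad \Mc_L(r)\to\Nc_L(r),\quad L\ge1,
\]
all of which agree with $f$ on $M^r$.
\end{Theorem}

\begin{Proof} {\bf (Theorem \ref{Main})}
For the first two parts, choose a cellular homotopy equivalence $M\to N$ and take
$r=0$. For the third, make $F_L$ cellular without changing it on the
$(L-1)$-skeleton, and apply Theorem \ref{Relative} to it, with $r=L-1$ and with
truncation level $L+1$. Only disks $D^{L+1}$ are added. The number added to
$\Mc_L$ is the number of $L$-cells of $\Nc_L$, namely $n_L+b_{L-1}=a_L$.
Likewise, $b_L$ disks are added to $\Nc_L$. So the resulting filtered spaces are
$\Mc_{L+1}$ and $\Nc_{L+1}$.
\end{Proof}

\subsubsection{A Tower of Cylinders}

\begin{Proof} {\bf (Theorem \ref{Relative})}
Let $Z_1=C(f,M^r)$. Let $Z_0=N^r\cup_{M^r}M$ be its subcomplex formed by $N^r$
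and the cells $e\times0$, and let $u\colon M\to Z_0$ be the map $x\mapsto(x,0)$.
(If $r=0$ then $Z_0=M$ and $u=\id$.) For $k\le r$ we have $u^k=f^k$. For $k>r$,
the map $u^k$ is the pushout of the homotopy equivalence $f^r$ along
$M^r\subset M^k$, so it is a homotopy equivalence by the Gluing Theorem. Thus $u$
is a skeletal equivalence, and in particular a homotopy equivalence. The
composite $M\to Z_0\subset Z_1$ is homotopic to the homotopy equivalence
$M\to N\subset Z_1$ given by $f$. Therefore $Z_0\subset Z_1$ is a homotopy
equivalence.

Suppose that $j\ge1$ and that $Z_{j-1}\subset Z_j$ is a homotopy equivalence.
Choose a cellular retraction $\rho_j\colon Z_j\to Z_{j-1}$ and define:
\[
Z_{j+1}=C(\rho_j,Z_{j-1}).
\]
This complex contains $Z_j$ as the end $Z_j\times0$, and deformation retracts
onto its base $Z_{j-1}\subset Z_j$. Hence $Z_j\subset Z_{j+1}$ is again a
homotopy equivalence, and we can continue. Let $Z=\bigcup_j Z_j$.

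Put $W_0=W(M,M^r)$, and $W_j=W(Z_j,Z_{j-1})$ for $j\ge1$. Lemma \ref{Cylinder}
provides skeletal equivalences, extending the inclusions,
\[
\phi_0\colon N\vee W_0\to Z_1\qquad\textrm{and}\qquad
\phi_j\colon Z_{j-1}\vee W_j\to Z_{j+1},\quad j\ge1.
\]

Let us count the disks. There are $c_k=n_k+m_{k-1}$ cells of dimension $k$ in
$Z_1$ which are not in $Z_0$. For $j\ge1$, the cells of $Z_{j+1}$ not in $Z_j$
are the cells $e\times(0,1)$, with $e$ in $Z_j$ but not in $Z_{j-1}$. So
$c_{k-j}$ of them have dimension $k$. Consequently $W_0$ has $m_k$ disks
$D^{k+1}$, and $W_j$ has $c_{k-j+1}$ of them for $j\ge1$. Since
\[
c_k+c_{k-2}+\cdots=a_k\qquad\textrm{and}\qquad m_k+c_{k-1}+c_{k-3}+\cdots=b_k,
\]
we have:
\[
\Mc(r)=M\vee W_1\vee W_3\vee\cdots,\qquad \Nc(r)=N\vee W_0\vee W_2\vee\cdots.
\]

Define $\Phi\colon\Mc(r)\to Z$ and $\Psi\colon\Nc(r)\to Z$ to be $u$ on $M$, the
inclusion on $N$, and $\phi_j$ on each $W_j$. For $j$ odd, the restriction
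\[
\Phi_j\colon M\vee W_1\vee W_3\vee\dots\vee W_j\to Z_{j+1}
\]
of $\Phi$ equals $\phi_j\circ(\Phi_{j-2}\vee\id)$, where $\Phi_{-1}=u$. It is
therefore a skeletal equivalence. By the count above, $\Phi$ and $\Phi_j$ give
the same map of $n$-skeletons as soon as $j>n$. Hence $\Phi$ is a skeletal
equivalence. So is $\Psi$, by the same argument with $j$ even, starting from
$\phi_0$.

The $r$-skeleton of $\Mc(r)$ is $M^r$, and on it $\Phi=\Psi f$. Lemma \ref{Lift}
gives a cellular map $F\colon\Mc(r)\to\Nc(r)$, equal to $f$ on $M^r$, with
$\Psi F$ filtered homotopic to $\Phi$. By the same lemma $\Phi$ and $\Psi$ are
filtered homotopy equivalences, and so $F$ is one as well.

Finally, $F$ remains a filtered homotopy equivalence for the $L$-truncated
filtrations. For these filtrations, the inclusion $i\colon\Mc_L(r)\to\Mc(r)$ and
the map $p\colon\Nc(r)\to\Nc_L(r)$ which collapses the disks $D^{k+1}$ with
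$k\ge L$ are also filtered homotopy equivalences. This is because those disks
meet the $(L-1)$-skeleton only in $*$, and can be contracted to it. The cellular
map $pFi$ is the required equivalence $\Mc_L(r)\to\Nc_L(r)$.
\end{Proof}

\begin{Remark}
Theorem 2.5 of \cite{FM2}, the inductive step of the original proof, is the case
$r=L-1$ of Theorem \ref{Relative}, with truncation level $L+1$. Note also that
$\Psi F|_M\simeq\Phi|_M\simeq\Psi f$, so that $F|_M$ is homotopic to the given map
$f$.
\end{Remark}

\section{Consequences for the Fundamental Crossed Complex}

For completeness we recall how the algebraic results of \cite{FM2} follow; these
deductions are the ones made there. The crossed complex $\Pi(X)$ consists of the
groups $\pi_1(X^1)$ and $\pi_n(X^n,X^{n-1})$, $n\ge2$, with their boundary maps
and actions. Let $\Pi_L(X)$ be the analogous crossed complex of the $L$-truncated
filtration, and put $\D^n=\Pi(D^n)$. By the colimit theorem of R. Brown and
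P.J. Higgins \cite{BH}, both $\Pi$ and $\Pi_L$ take wedge products of
CW-complexes to free products, also denoted by $\vee$. Filtered homotopy
equivalences induce isomorphisms of crossed complexes, so Theorem \ref{Main}
gives:

\begin{Corollary}\label{Crossed} {\bf (J. Faria Martins)}
If $M$ and $N$ are homotopy equivalent, then
\[
\Pi(M)\vee\V_{k\ge1}(\D^{k+1})^{\vee a_k}\cong
\Pi(N)\vee\V_{k\ge1}(\D^{k+1})^{\vee b_k}.
\]
The same holds with $\Pi_L$ in place of $\Pi$, and with $k$ restricted to $k<L$.
\end{Corollary}

Let $\A=(A_n)$ be a crossed complex of finite groups, almost all of them trivial,
and suppose that $M$ and $N$ have finitely many cells in each dimension.
Morphisms $\D^{k+1}\to\A$ correspond to elements of $A_{k+1}$. Put
$\mu_k(M)=m_k-m_{k-1}+\dots\pm m_1$, so that $a_k-b_k=\mu_k(N)-\mu_k(M)$.
Counting the morphisms into $\A$ from both sides of Corollary \ref{Crossed}, we
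see that
\[
I_\A(M)=\#\Hom(\Pi(M),\A)\prod_{k\ge1}(\#A_{k+1})^{-\mu_k(M)}
\]
equals $I_\A(N)$. This is the homotopy invariant defined in \cite{FM2}.

\begin{thebibliography}{FM2}

\bibitem[B]{B} R. Brown, \emph{Topology and Groupoids}, BookSurge, 2006.

\bibitem[BH]{BH} R. Brown and P.J. Higgins, Colimit theorems for relative
homotopy groups, \emph{J. Pure Appl. Algebra} 22 (1981), 11--41.

\bibitem[C]{C} M.M. Cohen, \emph{A Course in Simple-Homotopy Theory}, Graduate
Texts in Mathematics 10, Springer, 1973.

\bibitem[FM1]{FM1} J. Faria Martins, On 2-dimensional homotopy invariants of
complements of knotted surfaces, arXiv:math/0507239.

\bibitem[FM2]{FM2} J. Faria Martins, On the homotopy type and the fundamental
crossed complex of the skeletal filtration of a CW-complex, \emph{Homology
Homotopy Appl.} 9 (2007), no.~1, 295--329. Theorem numbers refer to
arXiv:math/0605364.

\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
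2002.

\bibitem[Ma]{Ma} W.H. Mannan, Homotopy types of truncated projective resolutions,
\emph{Homology Homotopy Appl.} 9 (2007), no.~2, 445--449.

\bibitem[M]{M} J.P. May, \emph{A Concise Course in Algebraic Topology},
University of Chicago Press, 1999.

\bibitem[W1]{W1} J.H.C. Whitehead, Combinatorial homotopy II, \emph{Bull. Amer.
Math. Soc.} 55 (1949), 453--496.

\bibitem[W2]{W2} J.H.C. Whitehead, Simple homotopy types, \emph{Amer. J. Math.}
72 (1950), 1--57.

\end{thebibliography}

\end{document}
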